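# A SHORT PROOF OF THE CONVERGENCE RATES FOR VAST VOLATILITY MATRIX ESTIMATION

Claude

*Autonomous unpublished manuscript*

Wang and Zou (2010) estimated a large integrated volatility matrix from noisy, nonsynchronized prices by averaging realized volatility matrices and then thresholding or banding the average. Their theory rests on a moment bound for each element of the average, obtained through a decomposition into twelve terms. This paper derives the bound from two uses of one elementary martingale lemma. The first use removes all of the noise, and the second handles discretization and nonsynchronization together. The moment conditions and rates are those of the original theorem. The thresholding and banding rates follow in a few lines each, and the banding rate is improved.

## 1. Introduction.

Volatility estimation from intra-day prices has to cope with discrete sampling, with micro-structure noise and with assets that trade at different times. Noise can be controlled by averaging over subsamples [Zhang, Mykland and Aït-Sahalia (2005)], and mismatched trading times by overlapping intervals [Hayashi and Yoshida (2005)] or previous ticks [Zhang (2011)]. For a large number of assets, Wang and Zou (2010) combined subsampling and previous ticks in the averaging realized volatility matrix (ARVM) estimator, which they regularized in the manner of Bickel and Levina (2008a, 2008b). Their central result bounds the $\beta$th moment of the error in each element. Its proof splits the error into three noise terms, one discretization term and eight nonsynchronization terms, and takes three propositions and five lemmas.

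Later work has pursued faster rates and lighter tails. Tao, Wang and Chen (2013) and Kim, Wang and Zou (2016) studied multi-scale, kernel and pre-averaging estimators. Fan, Li and Yu (2012) and Tao, Wang and Zhou (2013) obtained exponential bounds for bounded volatility and Gaussian or sub-Gaussian noise.

This paper returns to the original theorem and proves it without the twelve-term expansion. The estimator is a sum of products of returns. If the randomness is revealed in steps, and each step affects only a bounded number of the products, then $N$ steps produce a fluctuation of at most order $\sqrt N$ times the size of one product. We first reveal the noise variables one at a time, given the true prices. This shows that the estimator is close to its noise-free version. We then reveal the true prices one grid interval at a time. This shows that the noise-free version is close to the integrated volatility matrix. No particular product of a price and a noise variable is ever estimated, no quadratic variation of the error is computed, and the drift is kept throughout.

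The tools are classical. Bounding the increments of a Doob martingale is the martingale route to the inequality of Efron and Stein (1981) [Rhee and Talagrand (1986); see Boucheron et al. (2005) for higher moments and Wu (2007) for dependent sums]. The cancellation of the noise bias given the true prices is the principle of Zhang, Mykland and Aït-Sahalia (2005). Centering a product of returns on the overlap of their intervals comes from Hayashi and Yoshida (2005). The elementwise argument for thresholding is familiar from covariance estimation [Cai and Liu (2011), Cai and Zhou (2012)]. Our contribution is to show that these ideas reduce the proof to two short counts.

Sections 2 and 3 describe the model and the estimators. Section 3 also makes explicit a convention at the end of the day, without which the original statement fails for noisy data. Section 4 states the theorems, and Sections 5 and 6 prove them.

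## 2. The set-up.

2.1. *Observed data.* Asset $i$, $1\le i\le p$, is observed at nonrandom times, called ticks, $0=t_{i0}<t_{i1}<\cdots<t_{in_i}\le T$, where $1\le T\le2$. Its recorded log price is

$$
Y_i(t_{i\ell})=X_i(t_{i\ell})+\varepsilon_i(t_{i\ell}). \tag{1}
$$

The noise variables $\varepsilon_i(t_{i\ell})$ are mutually independent, and as a family they are independent of the true log price process $\mathbf X=(X_1,\dots,X_p)^\top$. Those of asset $i$ are identically distributed with mean zero and variance $\eta_i$. Put $n=(n_1+\cdots+n_p)/p$.

2.2. *Price model.* Let $\mathbf B$ be a standard $p$-dimensional Brownian motion with respect to a filtration $(\mathcal F_t)$, and let

$$
d\mathbf X(t)=\boldsymbol\mu_t\,dt+\boldsymbol\sigma_t^\top d\mathbf B_t,\qquad 0\le t\le T, \tag{2}
$$

with progressively measurable coefficients. Write $\boldsymbol\gamma(t)=(\gamma_{ij}(t))=\boldsymbol\sigma_t^\top\boldsymbol\sigma_t$. The target is

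$$
\boldsymbol\Gamma=(\Gamma_{ij})=\int_0^1\boldsymbol\gamma(t)\,dt.
$$

For an interval $I=(s,t]$ and a process $U$, we write $|I|=t-s$ and $U(I)=U(t)-U(s)$.

## 3. Estimation methodology.

3.1. *The ARVM estimator.* Take an integer $1\le m\le n$ and let $K=\lfloor n/m\rfloor$. Define $K$ grids, their previous ticks and the corresponding return intervals by

$$
\tau_r^k=\frac rm+\frac{k-1}n,\qquad
\tau_{i,r}^k=\max\{t_{i\ell}:t_{i\ell}\le\tau_r^k\},\qquad
I_{ir}^k=(\tau_{i,r-1}^k,\tau_{i,r}^k].
$$

Here $1\le k\le K$, the grid points have indices $0\le r\le\bar m$, and the intervals have indices $1\le r\le \bar m$. The ARVM estimator $\tilde{\boldsymbol\Gamma}$ has elements

$$
\tilde\Gamma_{ij}=\frac1K\sum_{k=1}^K\sum_{r=1}^{\bar m}Y_i(I_{ir}^k)\,Y_j(I_{jr}^k)-2\bar m\,\hat\eta_i\,1(i=j), \tag{3}
$$

where

$$
\hat\eta_i=\frac1{2n_i}\sum_{\ell=1}^{n_i}[Y_i(t_{i\ell})-Y_i(t_{i,\ell-1})]^2 .
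$$

We allow $\bar m=m$ or $\bar m=m-1$, and require that the data cover the grids, that is, $\tau_{\bar m}^K\le T$.

Wang and Zou (2010) take $\bar m=m$. The last grid points then exceed $1$ by less than $1/m$. Their proof assumes, in its display (54), that these points too lie within $O(1/n)$ of a tick, which is our covering requirement. If the data stop at $T=1$, the choice $\bar m=m-1$ meets the requirement. Remark 2 treats the remaining possibility.

3.2. *Regularized estimators.* For a threshold $\varpi>0$ and an integer $b\ge1$, set

$$
\mathcal T_\varpi[\tilde{\boldsymbol\Gamma}]=\big(\tilde\Gamma_{ij}1(|\tilde\Gamma_{ij}|\ge\varpi)\big),\qquad
\mathcal B_b[\tilde{\boldsymbol\Gamma}]=\big(\tilde\Gamma_{ij}1(|i-j|\le b)\big).
$$

Thresholding is used under the sparsity condition

$$
\max_{1\le i\le p}\sum_{j=1}^p|\Gamma_{ij}|^\delta\le M\pi(p), \tag{4}
$$

where $0\le\delta<1$, $0^0=0$ and $\pi(p)$ is deterministic. Banding is used under the decay condition

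$$
|\Gamma_{ij}|\le\frac{M}{1+|i-j|^{\alpha+1}},\qquad 1\le i,j\le p, \tag{5}
$$

where $\alpha>0$. In both conditions $M$ is a positive random variable whose mean is bounded uniformly in $n$ and $p$.

## 4. Asymptotic theory.

For a random variable write $\|Z\|_{L^q}=(E|Z|^q)^{1/q}$. For a matrix let $\|\mathbf U\|_2$ be the spectral norm and $\|\mathbf U\|_\infty=\max_i\sum_j|U_{ij}|$. All of our error matrices are symmetric, so they satisfy $\|\mathbf U\|_2\le\|\mathbf U\|_\infty$. Constants $C,C_1,C_2,C_3$ are positive and do not depend on $n,m,p,i$ or $j$, and $C$ may vary between occurrences.

The conditions are those of Wang and Zou (2010), with their $m=o(n)$ relaxed to $m\le n$.

**A1:** For some $\beta\ge2$ and all $i$, $t$ and $\ell$,

$$
E|\gamma_{ii}(t)|^\beta+E|\mu_i(t)|^{2\beta}+E|\varepsilon_i(t_{i\ell})|^{2\beta}\le C.
$$

**A2:** Every interval $(\tau_{r-1}^k,\tau_r^k]$ contains a tick of every asset, and $C_1\le n_i/n\le C_2$. The ticks of each asset cut $[0,T]$ into pieces of length at most $C_3/n$.

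**THEOREM 1** [Wang and Zou (2010)]. *Suppose that* (1), (2), A1 *and* A2 *hold. Then, for $1\le i,j\le p$,*

$$
E|\tilde\Gamma_{ij}-\Gamma_{ij}|^\beta\le Ce_n^\beta, \tag{6}
$$

*with $e_n$ as follows.*

(i) *With noise,*

$$
e_n^\beta=(Kn^{-1/2})^{-\beta}+K^{-\beta/2}+(n/K)^{-\beta/2}+K^{-\beta}+n^{-\beta/2},
$$

*so that $e_n\asymp n^{-1/6}$ when $K\asymp n^{2/3}$.*

(ii) *Without noise,*

$$
e_n^\beta=(n/K)^{-\beta/2}+K^{-\beta}+n^{-\beta/2},
$$

*so that $e_n\asymp n^{-1/3}$ when $K\asymp n^{1/3}$.*

REMARK 1. The term $K^{-\beta/2}$ in (i) originally came from a separate analysis of the products of price and noise. Since $K\le n$, it never exceeds $(Kn^{-1/2})^{-\beta}$. We therefore lose nothing by giving all products that involve noise the same crude bound.

REMARK 2. The covering requirement cannot be omitted from (i). Suppose that $T=1$ and all $m$ returns are kept, so that the last tick of an asset is the previous tick of $\tau_m^k$ for every $k$. This estimator differs from the one with $\bar m=m-1$ by

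$$
\frac1K\sum_{k=1}^KY_i(I_{im}^k)Y_j(I_{jm}^k)-2\hat\eta_i1(i=j).
$$

Without noise, the difference has $L^\beta$ norm $O(1/m)$ by (10) below, so (ii) remains true. With noise, take $\mathbf X=0$, $t_{i\ell}=\ell/n$, $n=mK$, $K\asymp n^{2/3}$ and standard normal noise. By the law of large numbers, the difference for $i=j$ is $\varepsilon_i(1)^2-1+o_P(1)$. The estimator with $\bar m=m-1$ is consistent by Theorem 1, so this one is not. Such end effects are well known for realized kernels [Barndorff-Nielsen et al. (2008)].

**THEOREM 2** [Wang and Zou (2010)]. *Add* (4) *to the assumptions of Theorem 1, and let $\varpi=e_np^{2/\beta}h_{n,p}$ for any sequence $h_{n,p}\to\infty$. Then*

$$
\|\mathcal T_\varpi[\tilde{\boldsymbol\Gamma}]-\boldsymbol\Gamma\|_2\le\|\mathcal T_\varpi[\tilde{\boldsymbol\Gamma}]-\boldsymbol\Gamma\|_\infty=O_P\big(\pi(p)[e_np^{2/\beta}h_{n,p}]^{1-\delta}\big).
$$

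**THEOREM 3** [Wang and Zou (2010)]. *Add* (5) *to the assumptions of Theorem 1, and let the integer $b\ge1$ be of order $(e_np^{1/\beta})^{-1/(\alpha+1+1/\beta)}$. Then*

$$
\|\mathcal B_b[\tilde{\boldsymbol\Gamma}]-\boldsymbol\Gamma\|_2\le\|\mathcal B_b[\tilde{\boldsymbol\Gamma}]-\boldsymbol\Gamma\|_\infty=O_P\big([e_np^{1/\beta}]^{\alpha/(\alpha+1+1/\beta)}\big).
$$

REMARK 3. Inequality (7) below gives more. When $e_np^{1/\beta}\le1$, taking $b$ of order $(e_np^{1/\beta})^{-1/(\alpha+1)}$ yields the faster rate $[e_np^{1/\beta}]^{\alpha/(\alpha+1)}$, and this rate holds in expectation.

## 5. Proofs of Theorems 2 and 3.

Both theorems are deduced here from (6), which is proved in Section 6.

PROOF OF THEOREM 2. By (6), Markov's inequality and a union bound, the event $\{\max_{i,j}|\tilde\Gamma_{ij}-\Gamma_{ij}|\le\varpi/2\}$ fails with probability at most $Cp^2(e_n/\varpi)^\beta=Ch_{n,p}^{-\beta}\to0$.

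Work on this event. If $\tilde\Gamma_{ij}$ is kept, its error is at most $\varpi/2$, and $|\Gamma_{ij}|\ge\varpi/2$. If it is set to zero, the error is $|\Gamma_{ij}|$, and $|\Gamma_{ij}|\le3\varpi/2$. In both cases the error is at most

$$
\min(|\Gamma_{ij}|,3\varpi/2)\le|\Gamma_{ij}|^\delta(3\varpi/2)^{1-\delta}.
$$

By (4), each row sum of absolute errors is at most $M\pi(p)(3\varpi/2)^{1-\delta}$, and $M=O_P(1)$. □

PROOF OF THEOREM 3. Let $W_i=\sum_{j:|j-i|\le b}|\tilde\Gamma_{ij}-\Gamma_{ij}|$. By (6), $\|W_i\|_{L^\beta}\le Cbe_n$, and hence

$$
E\max_iW_i\le\Big(\sum_iEW_i^\beta\Big)^{1/\beta}\le Cbe_np^{1/\beta}.
$$

By (5), the elements outside the band add at most $2M\sum_{u>b}u^{-\alpha-1}\le2Mb^{-\alpha}/\alpha$ to any row sum. Thus, for every integer $b\ge1$,

$$
E\|\mathcal B_b[\tilde{\boldsymbol\Gamma}]-\boldsymbol\Gamma\|_\infty\le C(be_np^{1/\beta}+b^{-\alpha}). \tag{7}
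$$

For the stated $b$ we have $be_np^{1/\beta}\asymp b^{-\alpha-1/\beta}\le b^{-\alpha}$, and $b^{-\alpha}$ has the claimed order. Markov's inequality finishes the proof. □

## 6. Proof of Theorem 1.

6.1. *Decomposition and basic bounds.* Let $\Gamma_{ij}^*$ be given by (3) with $X$ in place of $Y$ throughout, including in $\hat\eta_i$. Propositions 1 and 2 below show that

$$
\|\tilde\Gamma_{ij}-\Gamma_{ij}^*\|_{L^\beta}\le C\frac{\sqrt n}{K},\qquad
\|\Gamma_{ij}^*-\Gamma_{ij}\|_{L^\beta}\le C\Big(\frac1{\sqrt m}+\frac mn\Big).
$$

The first difference vanishes when there is no noise. Since $K\le n/m<2K$, we have $m^{-1/2}\le(2K/n)^{1/2}$ and $m/n\le1/K$. Theorem 1 follows by the triangle inequality.

We use two standard martingale inequalities. For each $q\ge2$ there is a constant $c_q$ such that

$$
\Big\|\sum_aD_a\Big\|_{L^q}\le c_q\Big\|\sum_aD_a^2\Big\|_{L^{q/2}}^{1/2},\qquad
\|S(T)\|_{L^q}\le c_q\|\langle S\rangle_T\|_{L^{q/2}}^{1/2}. \tag{8}
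$$

The first holds for every finite sequence of martingale differences $D_a$ [Burkholder (1973)]. The second holds for every continuous local martingale $S$ starting at zero [Revuz and Yor (1999), Chapter IV, Theorem 4.1].

Write $X_i(t)=X_i(0)+A_i(t)+S_i(t)$, where $A_i$ is the integrated drift and $S_i$ is the stochastic integral in (2). Note that $|\gamma_{ij}|\le(\gamma_{ii}+\gamma_{jj})/2$. For any interval $I\subset[0,T]$, condition A1 and Minkowski's integral inequality give

$$
\Big\|\int_I|\gamma_{ij}|\,dt\Big\|_{L^\beta}\le C|I|,\qquad\|A_i(I)\|_{L^{2\beta}}\le C|I|. \tag{9}
$$

The second inequality in (8) then gives

$$
\|S_i(I)\|_{L^{2\beta}}+\|X_i(I)\|_{L^{2\beta}}\le C|I|^{1/2}. \tag{10}
$$

Finally, A2 gives

$$
0\le\tau_r^k-\tau_{i,r}^k\le C_3/n,\qquad\tau_{i,r}^k>\tau_{r-1}^k\quad(r\ge1). \tag{11}
$$

Given $\sigma$-fields $\mathcal G_0\subset\cdots\subset\mathcal G_N$, say that step $a$ *moves* a random variable $Z$ unless $E[Z|\mathcal G_a]=E[Z|\mathcal G_{a-1}]$ almost surely.

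**LEMMA 1.** *Let $Z_1,\dots,Z_Q$ be $\mathcal G_N$-measurable with $\|Z_u\|_{L^\beta}\le z$. If no step moves more than $d$ of them, then*

$$
\Big\|\sum_u(Z_u-E[Z_u|\mathcal G_0])\Big\|_{L^\beta}\le2c_\beta\,dz\sqrt N.
$$

PROOF. The sum equals $D_1+\cdots+D_N$, where the martingale difference

$$
D_a=\sum_u\big(E[Z_u|\mathcal G_a]-E[Z_u|\mathcal G_{a-1}]\big)
$$

has at most $d$ nonzero summands. Thus $\|D_a\|_{L^\beta}\le2dz$ and $\|\sum_aD_a^2\|_{L^{\beta/2}}\le N(2dz)^2$. Apply (8). □

6.2. *The effect of noise.*

**PROPOSITION 1.** *Under the assumptions of Theorem 1,*

$$
\|\tilde\Gamma_{ij}-\Gamma_{ij}^*\|_{L^\beta}\le C\sqrt n/K.
$$

PROOF. By (3), $K\tilde\Gamma_{ij}$ is a sum of terms $wY_i(I)Y_j(J)$. There are $K\bar m$ grid terms, with $w=1$. When $i=j$ there are also $n_i$ tick-by-tick terms, with $w=-K\bar m/n_i$ and so $|w|\le1/C_1$. By A1, (10) and the Cauchy–Schwarz inequality, every term has $L^\beta$ norm at most $C$.

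The end points of $I$ are distinct ticks by (11), and $I=J$ when $i=j$. Therefore

$$
E[Y_i(I)Y_j(J)\mid\mathbf X]=X_i(I)X_j(J)+2\eta_i1(i=j).
$$

When $i=j$ the weights sum to zero. Hence $E[\tilde\Gamma_{ij}\mid\mathbf X]=\Gamma_{ij}^*$ for all $i$ and $j$.

List the $N\le Cn$ noise variables of assets $i$ and $j$ in any order, and let $\mathcal G_a$ be generated by the path of $\mathbf X$ and the first $a$ of them. By independence, step $a$ moves only the terms that contain the $a$th variable.

It remains to count these terms. Since $K\le n/m$, any two of the grid points $\tau_r^k$ are at least $1/n$ apart. By (11), a tick is therefore the previous tick of at most $C_3+1$ grid points, and each of these belongs to at most two grid terms. The tick also appears in at most two tick-by-tick terms. Lemma 1, with $d=2C_3+4$ and $z=C$, gives $K\|\tilde\Gamma_{ij}-\Gamma_{ij}^*\|_{L^\beta}\le C\sqrt n$. □

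6.3. *The effect of discretization and nonsynchronization.*

**PROPOSITION 2.** *Under the assumptions of Theorem 1,*

$$
\|\Gamma_{ij}^*-\Gamma_{ij}\|_{L^\beta}\le C(m^{-1/2}+m/n).
$$

PROOF. By (10), the diagonal correction in $\Gamma_{ij}^*$ has $L^\beta$ norm at most $C\bar mT/n_i\le Cm/n$. The rest is an average over $k$, so it suffices to treat one grid. Fix $k$, and write $\tau_r=\tau_r^k$, $I_r=I_{ir}^k$ and $J_r=I_{jr}^k$. By (11), $I_r$ and $J_r$ have length at most $C/m$. Their intersection is an interval whose end points lie within $C_3/n$ of $\tau_{r-1}$ and $\tau_r$. Put

$$
Z_r=S_i(I_r)S_j(J_r)-\int_{I_r\cap J_r}\gamma_{ij}\,dt.
$$

Then

$$
X_i(I_r)X_j(J_r)=\int_{\tau_{r-1}}^{\tau_r}\gamma_{ij}\,dt+Z_r+R_r, \tag{12}
$$

where

$$
R_r=A_i(I_r)X_j(J_r)+S_i(I_r)A_j(J_r)+\int_{I_r\cap J_r}\gamma_{ij}\,dt-\int_{\tau_{r-1}}^{\tau_r}\gamma_{ij}\,dt.
$$

By (9), (10) and the Cauchy–Schwarz inequality,

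$$
\|Z_r\|_{L^\beta}\le C/m,\qquad\|R_r\|_{L^\beta}\le C(m^{-3/2}+n^{-1}).
$$

Sum (12) over $1\le r\le\bar m$. The $R_r$ contribute at most $C(m^{-1/2}+m/n)$ in $L^\beta$. The integrals add up to $\int_{\tau_0}^{\tau_{\bar m}}\gamma_{ij}\,dt$. This is within $C/m$ of $\Gamma_{ij}$ in $L^\beta$ by (9), since $\tau_0\le1/m$ and $|\tau_{\bar m}-1|\le1/m$.

For the $Z_r$, set $\tau_{-1}=0$. By (11), both $I_r$ and $J_r$ lie in $(\tau_{r-2},\tau_r]$, so $Z_r$ is $\mathcal F_{\tau_r}$-measurable. Also $S_i(I_r)=\int1_{I_r}\,dS_i$ and $S_j(J_r)=\int1_{J_r}\,dS_j$, so the conditional Itô isometry gives $E[Z_r\mid\mathcal F_{\tau_{r-2}}]=0$. In the filtration $\mathcal F_{\tau_{-1}}\subset\cdots\subset\mathcal F_{\tau_{\bar m}}$, the step from $\tau_{a-1}$ to $\tau_a$ can therefore move only $Z_a$ and $Z_{a+1}$. Lemma 1, with $d=2$, $z=C/m$ and $N=\bar m+1$, gives $\|\sum_rZ_r\|_{L^\beta}\le Cm^{-1/2}$. □
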